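\documentclass[aps,notitlepage]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ip}[2]{\langle#1|#2\rangle}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Geometrical entanglement of symmetric multipartite states: symmetry, stability and number of the local minima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buhr {\it et al} showed that symmetric product states locally minimize the distance from a Dicke state to the unnormalized product states. Here we treat all local minima of this distance, over complex product states, for every symmetric target state of $q\ge3$ qubits. We prove that every local minimum is symmetric, and that the overlap with the target decays exponentially with the asymmetry of the product state, at a rate that is asymptotically optimal in $q$. For a Dicke state every local minimum is global. For any other target there are at most $2q-4$ local minima, and this number is attained for every $q\ne5$. In particular, we prove the bound on the number of closest product states conjectured by Aulbach, Markham and Murao. Finally, we show that all the minima can be reached by iterating a single map from at most $2q-4$ starting points, which are characterized by a Schmidt decomposition.
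\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The geometric measure quantifies the entanglement of a pure target state by its distance to the nearest product state \cite{shimony,barnum,wei}; see \cite{review} for a recent survey. The minimization is not convex, and methods of calculation that search locally can stop at a point which is not the global minimum. One would therefore like to know what the local minima look like, how many there are, and how to find all of them.

Buhr {\it et al} \cite{buhr} studied the version of the measure based on unnormalized product states \cite{carrington}. For Dicke states of $q$ qubits they made a symmetric {\it ansatz} with real coefficients, and showed that the Hessian at the resulting extremum is positive, apart from the zero modes due to rescaling. They did not address global minimality, or the existence of other minima.

More is known about global minima. By a theorem of Banach \cite{banach}, every symmetric target has a symmetric closest product state. H\"ubener {\it et al} \cite{hubener} proved that for $q\ge3$ every closest product state is symmetric. Carando and Rodr\'iguez \cite{carando} showed that a nearly optimal product state is nearly symmetric, with a tolerance that depends on $q$ and is not explicit. Aulbach, Markham and Murao \cite{amm,amm2} proved that a symmetric state with {\bf non-negative} coefficients, other than a Dicke state, has at most $2q-4$ closest product states, and conjectured that the restriction on the coefficients can be dropped (Section V of \cite{amm2}). For complex coefficients the best earlier bound known to us is quadratic: Friedland and Wang \cite{fw} showed that, outside an exceptional family of targets, the symmetric extrema lie among the roots of a polynomial of degree at most $(q-1)^2+1$.

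In this paper we prove the following statements, for an arbitrary symmetric target of $q\ge3$ qubits.
\begin{enumerate}
\item Every {\bf local} minimum of the distance is symmetric. At each non-zero asymmetric extremum the Hessian has a negative eigenvalue, for which we obtain the optimal bound (\ref{saddle}).
\item The squared overlap of the target with any normalized product state is at most $e^{-cV}$ times its maximal value, where $V$ is the asymmetry defined in (\ref{V}) and $c=(q-2)/(q+1)$. No constant larger than $(q-2)/(q-1)$ works for all targets.
\item If the target is an entangled Dicke state in some basis, the local minima form one circle, and all of them are global. Otherwise there are at most $2q-4$ local minima. For each $q\ne5$ some target has $2q-4$ global minima.
\item If the target has at least three distinct Majorana points, every local minimum is the limit of the symmetric power iteration, started at a zero of an explicit polynomial of degree $2q-4$.
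\end{enumerate}
The third statement contains the conjecture of \cite{amm2}. Its proof uses Fatou's theorem from complex dynamics. The idea of counting solutions of anti-holomorphic equations in this way is due to Khavinson and \'Swi\c{a}tek \cite{ks}. It was applied to gravitational lensing in \cite{kn}, and to the Green function of a torus in \cite{be}.

Section \ref{notation} fixes the notation. Section \ref{hessian} computes the Hessian without any {\it ansatz}, and Section \ref{eigen} uses its eigenvalues to prove the first statement. The second is derived in Section \ref{stability}, with one elementary inequality left to Appendix \ref{appf}. In Section \ref{count} we count the minima, and in Section \ref{schmidt} we locate them. Section \ref{examples} gives targets that saturate the count. Appendix \ref{appd} extends the symmetry of the local minima and the exponential bound to subsystems of any finite dimension.

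\section{Notation and Preliminary Results}
\label{notation}

The target $\ket\psi$ is a normalized state of $q\ge3$ qubits which is unchanged by all permutations of the qubits. It defines a symmetric multilinear form on $\mathbb C^2$:
\begin{equation}
T(a_1,\dots,a_q)=\ip{\psi}{a_1\otimes\dots\otimes a_q}\,.
\end{equation}
The distance function for the unnormalized product state $\phi=a_1\otimes\dots\otimes a_q$ is:
\begin{equation}
D^2=\|\psi-\phi\|^2=1-2\,\re T(a_1,\dots,a_q)+\prod_i\|a_i\|^2\,.
\end{equation}
We call any stationary point of $D^2$ an extremum. When counting, we identify parameters that give the same $\phi$. A product state is symmetric if all its factors are parallel.

A point with $\phi=0$, say with $a_1=0$, is never a local minimum. An arbitrarily small change of $a_2,\dots,a_q$ makes $T(\cdot,a_2,\dots,a_q)$ non-zero, and a suitable small $a_1$ then gives $D^2<1$. For $\phi\ne0$ we write $\phi=\sigma\,x_1\otimes\dots\otimes x_q$ with unit vectors $x_i$, and abbreviate $T=T(x_1,\dots,x_q)$. Then:
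\begin{equation}
\label{square}
D^2=1-|T|^2+|\sigma-\overline T|^2\,.
\end{equation}
The non-zero extrema of $D^2$ therefore correspond to the stationary points of $|T|^2$, on the product of $q$ Bloch spheres, at which $T\ne0$. The local minima of $D^2$ correspond to the local maxima of $|T|^2$, so our results apply equally to the normalized measure. We write $\Lambda=\max|T|$, which gives $D^2_{\min}=1-\Lambda^2$.

To measure the asymmetry of a product state we define:
\begin{equation}
\label{V}
s_{ij}=1-|\ip{x_i}{x_j}|^2\,,\qquad \rho=\frac1q\sum_i\Pi_i\,,\qquad
V=\frac1q\sum_{i<j}s_{ij}=\frac q2\,(1-\tr\rho^2)\,,
\end{equation}
where $\Pi_i=\ket{x_i}\bra{x_i}$. Thus $V=0$ exactly for symmetric product states. We will also use:
\begin{equation}
\label{rhoi}
\rho_i:=\bra{x_i}\rho\ket{x_i}=1-\frac1q\sum_j s_{ij}\,.
\end{equation}

On symmetric product states $T$ reduces to the homogeneous polynomial $P(x)=T(x,\dots,x)$ in the components of $x=(u,v)$. For unit $x$, the function $Q=|P(x)|^2$ depends only on the Bloch vector $\mathbf n$ of $x$, and is the Husimi function of the target. Splitting $P$ into linear factors gives:
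\begin{equation}
\label{majorana}
Q(\mathbf n)=\mathrm{const}\cdot\prod_{j=1}^m(1+\mathbf n\cdot\mathbf n_j)^{k_j}\,,\qquad k_j\ge1\,,\quad\sum_jk_j=q\,.
\end{equation}
The $m\le q$ distinct unit vectors $\mathbf n_j$ are the Majorana points \cite{amm}. The entangled Dicke states, $P\propto u^{q-p}v^p$ with $0<p<q$ in some orthonormal basis, are the targets with $m=2$ and $\mathbf n_2=-\mathbf n_1$.

\section{The Hessian at an Arbitrary Extremum}
\label{hessian}

Consider unit vectors $x_1,\dots,x_q$ with $T\ne0$, and choose unit vectors $y_i$ orthogonal to $x_i$. We define:
\begin{equation}
\alpha_i=\frac{T(x_1,\dots,y_i,\dots,x_q)}{T}\,,\qquad
M_{ij}=\frac{T(x_1,\dots,y_i,\dots,y_j,\dots,x_q)}{T}\quad(i\ne j)\,,\qquad M_{ii}=0\,.
\end{equation}
Under the variation $x_i\to(x_i+t_iy_i)/\sqrt{1+|t_i|^2}$, with $t\in\mathbb C^q$, we have:
\begin{equation}
\label{logT}
\Delta\log|T|^2=2\,\re(\alpha^Tt)+\re\big[t^TMt-(\alpha^Tt)^2\big]-|t|^2+O(|t|^3)\,.
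\end{equation}
The extremal condition is therefore $\alpha=0$.

At a non-zero extremum we rescale the factors so that they have a common squared norm $N$, and set $\tau=2N^{q-1}$ as in \cite{buhr}. With $x_i=a_i/\sqrt N$ we have $T=\sigma=N^{q/2}$. Substituting $a_i\to\sqrt N\,[(1+\xi_i)x_i+t_iy_i]$, we obtain to second order:
\begin{equation}
D^2=1-N^q+N^q\Big(\big|\textstyle\sum_i\xi_i\big|^2+|t|^2-\re t^TMt\Big)\,.
\end{equation}
The complex symmetric matrix $M$ has a Takagi factorization $U^T\mathrm{diag}(\mu_1,\dots,\mu_q)\,U$, where $U$ is unitary and the $\mu_l$ are its singular values. Hence the $4q$ eigenvalues of the Hessian, taken with respect to the real and imaginary parts of the $a_i$, are:
\begin{equation}
\label{spectrum}
q\tau\ \ (\text{twice})\,,\qquad 0\ \ (2q-2\text{ times})\,,\qquad \tau(1\pm\mu_l)\,,\quad l=1,\dots,q\,.
\end{equation}
The $2q-2$ zero modes are the rescalings that leave $\phi$ unchanged.

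We now use the symmetry of the target, which determines $M_{ij}$ from the first derivatives whenever $x_i$ and $x_j$ are not parallel. Put $\gamma=\ip{x_i}{x_j}$ and $s=s_{ij}>0$. The phases of $y_i$ and $y_j$ can be chosen so that:
\begin{equation}
\label{phases}
x_j=\gamma\,x_i+\sqrt s\,y_i\,,\qquad x_i=\overline\gamma\,x_j+\sqrt s\,y_j\,.
\end{equation}
The value of $T$ does not change if we place $x_j$ in slot $i$ and $x_i$ in slot $j$. Expanding with (\ref{phases}) gives $1=|\gamma|^2+\sqrt s\,(\overline\gamma\alpha_i+\gamma\alpha_j)+sM_{ij}$, that is:
\begin{equation}
\label{swap}
M_{ij}=1-\frac{\overline\gamma\,\alpha_i+\gamma\,\alpha_j}{\sqrt s}\,.
\end{equation}
This identity holds whether or not the point is an extremum.

\section{Eigenvalues of the Hessian}
\label{eigen}

First we look at an asymmetric extremum. Let $A$ be the set of indices $i$ for which $x_i$ is parallel to $x_1$, let $B$ be its complement, and let $k=|A|$, so that $1\le k\le q-1$. The singular values of $M$ do not depend on the phases of the $x_i$ and $y_i$, so we may use the same pair $(x_i,y_i)$ for all $i\in A$. For $j\in B$ the entry $M_{ij}$ is then independent of $i\in A$. It has modulus one by (\ref{swap}), and we choose the phase of $y_j$ to make it equal to one.

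Thus $M$ contains a $k\times(q-k)$ block of ones, and its largest singular value is at least $\sqrt{k(q-k)}\ge\sqrt{q-1}$. From (\ref{spectrum}), the lowest eigenvalue of the Hessian satisfies:
\begin{equation}
\label{saddle}
e_{\min}\le-\tau\big(\sqrt{q-1}-1\big)<0\,.
\end{equation}
We conclude that {\it every local minimum of the distance function is symmetric}. The bound is attained by the $W$ state ($p=1$) at the extremum $\phi\propto\ket{10\dots0}$, where the only non-zero entries of $M$ are $M_{1j}=M_{j1}=1$ for $j>1$. Complex variations are essential here, since over the reals there can be asymmetric minima \cite{hubener}.

Next we look at a symmetric extremum, with $x_i=x$ and $y_i=y$. All off-diagonal entries of $M$ are equal to the same number $\kappa$, and we write:
\begin{equation}
\label{lambda}
\kappa=\frac{T(y,y,x,\dots,x)}{P(x)}\,,\qquad \lambda=(q-1)|\kappa|\,.
\end{equation}
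The last group of eigenvalues in (\ref{spectrum}) becomes:
\begin{equation}
\label{symspec}
\tau(1\pm\lambda)\ \ (\text{once each})\,,\qquad \tau\Big(1\pm\frac{\lambda}{q-1}\Big)\ \ (q-1\text{ times each})\,.
\end{equation}
The first pair belongs to the variations with all $t_i$ equal, and the others to the variations with $\sum_it_i=0$. A local maximum of $Q$ must therefore have $\lambda\le1$.

Every local maximum of $Q$ gives a local minimum of $D^2$, even if $\lambda=1$. To see this, write $t_i=z+w_i$ with $\sum_iw_i=0$. By symmetry, the $w$-gradient of $\log|T|^2$ vanishes at $w=0$ for all small $z$. By (\ref{logT}) and $|\kappa|\le1/(q-1)<1$, the function is strictly concave in $w$ near the origin. Its value at $(z,w)$ is therefore at most its value at $(z,0)$, which is at most its value at the origin. We conclude that {\it the local minima of $D^2$ are in one-to-one correspondence with the local maxima of $Q$}.

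For an entangled Dicke state, rotation about the symmetry axis gives a zero mode with all $t_i$ equal, so $\lambda=1$ at a maximum of $Q$. The list (\ref{symspec}) then contains the eigenvalues $2\tau$ and $\tau(1-1/(q-1))$ found in \cite{buhr}.

\section{Stability of the Symmetric Solution}
\label{stability}

In this section we show that, for all unit vectors $x_1,\dots,x_q$:
\begin{equation}
\label{main}
|\ip{\psi}{x_1\otimes\dots\otimes x_q}|^2\le\Lambda^2e^{-cV}\,,\qquad c=\frac{q-2}{q+1}\,.
\end{equation}
Choose a point at which $|T|^2e^{cV}$ attains its global maximum. Clearly $T\ne0$ there. If this point is symmetric, the maximum is at most $\Lambda^2$ and (\ref{main}) follows. We assume that it is not symmetric, and derive a contradiction.

Under the variation used in (\ref{logT}) we have, to second order:
\begin{equation}
q\,\Delta\rho=X+X^\dagger+\sum_i|t_i|^2(1-2\Pi_i)\,,\qquad X:=\sum_it_i\ket{y_i}\bra{x_i}\,.
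\end{equation}
We insert this in (\ref{V}) and combine the result with (\ref{logT}). The first variation of $\log|T|^2+cV$ vanishes when:
\begin{equation}
\label{first}
\alpha_i=c\,\bra{x_i}\rho\ket{y_i}\,.
\end{equation}
The second order term is $\re t^TKt-L(t)$, where:
\begin{eqnarray}
K_{ij}&=&M_{ij}-\alpha_i\alpha_j-\frac cq\,\ip{x_i}{y_j}\ip{x_j}{y_i}\,,\\
L(t)&=&\sum_id_i|t_i|^2+\frac cq\,\tr X^\dagger X\,,\qquad d_i:=1+c\,(1-2\rho_i)\,.
\end{eqnarray}
Put $\epsilon=1-c=3/(q+1)$. Then $d_i=\epsilon+2c(1-\rho_i)$ lies in $[\epsilon,1+c]$, so $L$ is a positive definite Hermitian form.

At a maximum the second order term is non-positive for every overall phase of $t$, which means that $|t^TKt|\le L(t)$. Applying this to $t\pm t'$ gives $2|t^TKt'|\le L(t)+L(t')$. Optimizing the relative scale of $t$ and $t'$ we find:
\begin{equation}
\label{CS}
|t^TKt'|^2\le L(t)\,L(t')\,.
\end{equation}

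We now bound $|K_{ij}|$ from below for a pair with $s=s_{ij}>0$. This modulus does not depend on the phases of the vectors, so we may use (\ref{phases}). For qubits $(\Pi_i-\Pi_j)^2$ is $s$ times the identity, and hence $\Pi_i\Pi_j+\Pi_j\Pi_i=\Pi_i+\Pi_j-s$. Together with (\ref{first}) this gives:
\begin{equation}
\sqrt s\,(\overline\gamma\alpha_i+\gamma\alpha_j)
=c\,\big[\tr\rho(\Pi_i\Pi_j+\Pi_j\Pi_i)-|\gamma|^2(\rho_i+\rho_j)\big]=c\,s\,(\rho_i+\rho_j-1)\,.
\end{equation}
Equation (\ref{swap}) therefore reads $M_{ij}=(d_i+d_j)/2$. We also have $\ip{x_i}{y_j}\ip{x_j}{y_i}=s$. Positivity of $\rho$ gives $|\alpha_i|^2\le c^2\rho_i(1-\rho_i)\le c\,(d_i-\epsilon)/2$. Using $|\alpha_i\alpha_j|\le(|\alpha_i|^2+|\alpha_j|^2)/2$ we obtain:
\begin{equation}
\label{Kij}
|K_{ij}|\ge\frac{d_i+d_j}2-\frac c2\Big(\frac{d_i+d_j}2-\epsilon\Big)-\frac cq\,s_{ij}\,.
\end{equation}

Define $A$, $B$ and $k$ as in Section \ref{eigen}, and again use the same vectors for all $i\in A$. For $j\in B$ the entry $K_{ij}$ is independent of $i\in A$, and we choose the phase of $y_j$ to make it non-negative. Let $K_{AB}$ and $s_{AB}$ be the averages of $K_{ij}$ and $s_{ij}$ over $A\times B$. Let $d_A$ and $d_B$ be the averages of $d_i$ over $A$ and over $B$, and put $d=(d_A+d_B)/2\in[\epsilon,1+c]$.

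By (\ref{rhoi}), the average of $1-\rho_i$ over $A$ is $(q-k)s_{AB}/q$, and its average over $B$ is at least $k\,s_{AB}/q$. It follows that $c\,s_{AB}\le d-\epsilon$. Averaging (\ref{Kij}), and using $c/2+1/q\le1/2$, we get:
\begin{equation}
\label{lower}
K_{AB}\ge d-\Big(\frac c2+\frac1q\Big)(d-\epsilon)\ge\frac{d+\epsilon}2\,.
\end{equation}

For an upper bound, take $t$ and $t'$ in (\ref{CS}) to be the indicator vectors of $A$ and $B$. Then $t^TKt'=k(q-k)K_{AB}$. By the triangle inequality, $\tr X^\dagger X$ is at most $k^2$ for $t$ and at most $(q-k)^2$ for $t'$. Therefore:
\begin{equation}
\label{upper}
K_{AB}^2\le\Big(\frac{d_A}k+\frac cq\Big)\Big(\frac{d_B}{q-k}+\frac cq\Big)\le\frac{d^2}{q-1}+\frac{2cd}q+\frac{c^2}{q^2}\,.
\end{equation}
In Appendix \ref{appf} we check that the right side is strictly smaller than $(d+\epsilon)^2/4$ for every $d\in[\epsilon,1+c]$. This contradicts (\ref{lower}), and (\ref{main}) is proved.

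The constant $c$ is close to the best possible one. Take a closest product state to an entangled Dicke state. Since $\lambda=1$, we can choose the phase of $y$ so that $\kappa=-1/(q-1)$. For real $t$ with $\sum_it_i=0$, Eqs. (\ref{V}) and (\ref{logT}) give:
\begin{equation}
V=|t|^2+O(|t|^3)\,,\qquad \log\frac{|T|^2}{\Lambda^2}=-\frac{q-2}{q-1}\,|t|^2+O(|t|^3)\,.
\end{equation}
We conclude that {\it the largest constant for which (\ref{main}) holds for all symmetric targets lies between $(q-2)/(q+1)$ and $(q-2)/(q-1)$}.

To interpret (\ref{main}), note that the average over $j$ of $\sum_is_{ij}$ is $2V$, and that $c\ge1/4$. If a product state achieves a fraction $\eta$ of the optimal squared overlap, then $\sum_is_{ij}\le8\log(1/\eta)$ for some $j$. The total misalignment of all $q$ qubits is thus bounded independently of $q$.

\section{Counting the Local Minima}
\label{count}

By Section \ref{eigen} it is enough to count the local maxima of $Q$.

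First we consider $m\le2$, using (\ref{majorana}). For $m=1$ the only local maximum is $\mathbf n_1$. For $m=2$ with $\mathbf n_2=-\mathbf n_1$, the function $\log Q$ is strictly concave in $\mathbf n\cdot\mathbf n_1\in(-1,1)$ and tends to $-\infty$ at both ends. The local maxima form one circle, on which $Q$ is constant. Hence {\it for a Dicke state every local minimum of $D^2$ is global}, and is obtained from the solution of \cite{buhr} by a rotation about the symmetry axis.

For $m=2$ with $\mathbf n_1$ and $\mathbf n_2$ linearly independent, $\log Q$ depends only on the projection of $\mathbf n$ onto the plane which they span. Each of the two closed hemispheres projects homeomorphically onto the unit disc. On the disc $\log Q$ is strictly concave where it is finite, and its gradient never vanishes. It has a single local maximum, which lies on the boundary and so has a single preimage on the sphere. The local maximum of $Q$ is therefore unique.

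Now we consider $m\ge3$. Define a map $g$ of the Bloch sphere by:
\begin{equation}
\label{gdef}
\bra{g(x)}\;\propto\;T(\cdot,x,\dots,x)\,.
\end{equation}
This is one step of the symmetric power iteration \cite{review}, and it is the map whose fixed points were studied in \cite{fw}. In the coordinate $z=v/u$, with subscripts denoting partial derivatives, it reads:
\begin{equation}
g(z)=\overline{R(z)}\,,\qquad R(z)=\frac{P_v(1,z)}{P_u(1,z)}\,.
\end{equation}
By Euler's identity, a common zero of $P_u$ and $P_v$ is a zero of $P$. At a zero of $P$ of multiplicity $k_j$ their common order of vanishing is exactly $k_j-1$. We can therefore write:
\begin{equation}
\label{gcd}
P_u=E\,F_0\,,\qquad P_v=E\,F_1\,,\qquad\deg E=q-m\,,
\end{equation}
where $F_0$ and $F_1$ are coprime homogeneous polynomials of degree $m-1$. Thus $R=F_1/F_0$ is a rational map of degree $m-1\ge2$, and this defines $g$ continuously on the whole sphere. By the Riemann--Hurwitz formula, $R$ has at most $2(m-1)-2=2m-4$ critical points, meaning points at which it is not locally one-to-one.

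At a symmetric extremum $T(y,x,\dots,x)=0$ and $P(x)\ne0$, so $x$ is a fixed point of $g$. The definition (\ref{gdef}) does not depend on the orthonormal basis, and in the basis $(x,y)$ we have $R(z)=(q-1)\kappa z+O(z^2)$. The second iterate $G=g\circ g$ is a holomorphic rational map of degree $(m-1)^2\ge4$, and near the extremum:
\begin{equation}
\label{multiplier}
G(z)=\lambda^2z+O(z^2)\,.
\end{equation}
The number $\lambda$ that controls the Hessian (\ref{symspec}) therefore also controls the stability of the iteration.

We use Fatou's theorem in the following form (\cite{milnor}, Sections 8 and 10). {\it Let $G$ be a rational map of degree at least two, and let $z_0$ be a fixed point with $|G'(z_0)|<1$ or $G'(z_0)=1$. Then $G$ has a critical point $\zeta$ whose iterates $G^n(\zeta)$ converge to $z_0$.}

By (\ref{multiplier}), the theorem applies to every symmetric extremum $z_0$ with $\lambda\le1$. This includes every local maximum of $Q$, degenerate or not. Since $g$ is continuous and fixes $z_0$, the full sequence $g^n(\zeta)$ also converges to $z_0$. By the chain rule, either $\zeta$ or $g(\zeta)$ is a critical point of $R$. Hence:
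\begin{equation}
\label{attract}
z_0=\lim_{n\to\infty}g^n(\zeta_0)\quad\text{for some critical point $\zeta_0$ of $R$}\,.
\end{equation}
A sequence has at most one limit, so different points $z_0$ require different critical points. We conclude that for $m\ge3$:
\begin{equation}
\label{bound}
\#\{\text{local minima of }D^2\}\le2m-4\le2q-4\,.
\end{equation}
Together with the case $m\le2$, this shows that {\it a symmetric state which is not a Dicke state in any basis has at most $2q-4$ local minima, and in particular at most $2q-4$ closest product states}.

It was observed in \cite{amm2} that $2q-4$ is the largest number of faces of a convex polyhedron with $q$ vertices. The analogy extends to the edges. Suppose that $Q$ has exactly $2m-4$ local maxima. They use up all the critical points in (\ref{attract}), so every other symmetric extremum has $\lambda>1$ and is a non-degenerate saddle of $Q$. There are finitely many of these, since they are fixed points of $G$. The $m$ zeros and the $2m-4$ maxima of $Q$ each have index one, so the Poincar\'e--Hopf theorem gives exactly $3m-6$ saddles. Zeros, saddles and maxima then occur in the same numbers as the vertices, edges and faces of a triangulated sphere.

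\section{Connection with the Schmidt Decomposition}
\label{schmidt}

The starting points in (\ref{attract}) have a direct physical meaning. If $q-2$ qubits of the target are projected onto $x$, the remaining pair is left in an unnormalized state whose coefficient matrix is the complex conjugate of $T(\cdot,\cdot,x,\dots,x)$. The determinant of the latter matrix is proportional to:
\begin{equation}
h=P_{uu}P_{vv}-P_{uv}^2\,,
\end{equation}
which is homogeneous of degree $2q-4$. The zeros of $h$ are the directions $x$ for which the remaining pair has Schmidt rank at most one.

Applying Euler's identity to $P_u$ and $P_v$, and using (\ref{gcd}), we find at $(u,v)=(1,z)$:
\begin{equation}
h=(q-1)(P_uP_{vv}-P_vP_{uv})=(q-1)\,E^2\,(F_0F_1'-F_1F_0')\,,
\end{equation}
where primes denote derivatives with respect to $z$. The last factor is not identically zero, and its zeros are the finite critical points of $R$. The point $z=\infty$ is covered by exchanging $u$ and $v$. Thus every critical point of $R$ is a zero of $h$.

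We conclude from (\ref{attract}) that {\it for $m\ge3$ every local minimum is reached by the power iteration, started from one of the at most $2q-4$ directions that leave the remaining pair unentangled}. This applies in particular to a global minimum. Since $Q\le\Lambda^2$ everywhere, we obtain:
\begin{equation}
\label{formula}
D^2_{\min}=1-\max_{\zeta:\,h(\zeta)=0}\ \sup_{n\ge0}\ Q\big(g^n(\zeta)\big)\,.
\end{equation}
This formula does not require all of the sequences $g^n(\zeta)$ to converge.

\section{Analytic Examples}
\label{examples}

We now show that (\ref{bound}) is attained by global minima for every $q\ne5$. For small $q$ the targets used below are familiar from \cite{amm}.

For the GHZ state, $P\propto u^q+v^q$ and $h\propto(uv)^{q-2}$. The two zeros of $h$ are fixed by $g$ and have $Q=1/2$. By Section \ref{schmidt} they give the only local minima, and both are global. For $q=3$ this saturates the bound.

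For $q=4$ take $P=(u^4+2\sqrt2\,uv^3)/\sqrt3$, which gives:
\begin{equation}
h\propto v\,(2\sqrt2\,u^3-v^3)\,,\qquad R(z)=\frac{3\sqrt2\,z^2}{2+\sqrt2\,z^3}\,.
\end{equation}
The zeros of $h$ are $z=0$ and $z=\sqrt2\,e^{2\pi il/3}$ with $l=0,1,2$. Each is fixed by $g$ and has $Q=1/3$. By (\ref{formula}), all four give global minima.

For $q\ge6$ take $P\propto u^{q-1}v+uv^{q-1}$, which has $m=q$. Writing $z=e^{\beta+i\chi}$ we have:
\begin{equation}
\sqrt Q\;\propto\;\frac{\big|\cosh[(q-2)(\beta+i\chi)/2]\big|}{(\cosh\beta)^{q/2}}\,.
\end{equation}
This vanishes at the poles and is even in $\beta$. For fixed $\beta$ it is largest at the $q-2$ angles with $e^{i(q-2)\chi}=1$, where it equals:
\begin{equation}
1+\frac{(q-2)^2-2q}8\,\beta^2+O(\beta^4)\,.
\end{equation}
The coefficient of $\beta^2$ is positive for $q\ge6$, so the global maximum is attained at two values $\pm\beta\ne0$. This gives $2(q-2)$ closest product states, and by (\ref{bound}) there are no other local minima.

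For $q=5$ take $P\propto u^5+b\,uv^4$, where $b$ is the minimum over $r>0$ of $[(1+r^2)^{5/2}-1]/r^4$. This function diverges at both ends, so the minimum is attained at some $r_0>0$. By construction $|1+bz^4|\le(1+|z|^2)^{5/2}$, with equality at $z=0$ and at the four roots of $z^4=r_0^4$. The largest possible finite number of local minima for five qubits is therefore five or six. We have not determined which.

\section{Conclusions}

We have studied the distance from a symmetric state of $q\ge3$ qubits to the full set of complex product states. The symmetric {\it ansatz} of \cite{buhr}, with complex coefficients, misses no local minimum for any such target, and departures from it are penalized exponentially. Apart from the circle that occurs for a Dicke state, there are at most $2q-4$ local minima, which proves the conjecture of \cite{amm2} in a stronger form. When $m\ge3$, all of them are obtained by iteration from the zeros of the polynomial $h$.

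Several questions remain open. One is the exact maximal number of minima for $q=5$, and another is the exact constant in (\ref{main}) at finite $q$. We have also not bounded the number of iterations needed in (\ref{formula}) uniformly over targets. Finally, the counting argument relies on dynamics in one complex variable, and so applies only to qubits.

\appendix

\section{An Elementary Inequality}
\label{appf}

With $c=(q-2)/(q+1)$ and $\epsilon=3/(q+1)$, we must show that the quadratic function
\begin{equation}
f(d)=\frac{(d+\epsilon)^2}4-\frac{d^2}{q-1}-\frac{2cd}q-\frac{c^2}{q^2}
\end{equation}
is positive on $[\epsilon,1+c]$. At the left endpoint we have:
\begin{equation}
f(\epsilon)=\frac{q-2}{(q+1)^2}\Big[\frac9{q-1}-\frac6q-\frac{q-2}{q^2}\Big]>0\,,\qquad f'(\epsilon)=\frac{q-4}{q(q-1)}\,.
\end{equation}
For $q\ge5$ the function is convex and $f'(\epsilon)>0$, so it is positive for all $d\ge\epsilon$. For $q=3$ and $q=4$ it is concave, and it is enough to check the right endpoint:
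\begin{eqnarray}
q=3:&&f(5/4)=1-\frac{25}{32}-\frac5{24}-\frac1{144}=\frac1{288}>0\,,\\
q=4:&&f(7/5)=1-\frac{49}{75}-\frac7{25}-\frac1{100}=\frac{17}{300}>0\,.
\end{eqnarray}

\section{Subsystems of Higher Dimension}
\label{appd}

Let $\psi$ be a symmetric state of $q\ge3$ subsystems of any finite dimension. Equation (\ref{square}), the exclusion of $\phi=0$, and the definition (\ref{V}) are unchanged.

First we show that every local minimum is still symmetric. Suppose that $|T|^2$ has an asymmetric local maximum. We keep three of its vectors $x,y,z$, not all parallel, as variables and freeze the others. This gives a symmetric trilinear form $S$ whose modulus has a local maximum at $(x,y,z)$, and we scale it so that $S(x,y,z)=1$. If the three vectors span a plane, restricting $S$ to that plane contradicts (\ref{saddle}). We may therefore assume that they are linearly independent.

Stationarity gives $S(\cdot,y,z)=\bra x$ and $S(\cdot,x,z)=\bra y$. Let $J$ be the antilinear map on the span of $x$ and $y$ that exchanges these two vectors. It preserves norms, and $S(\cdot,Jw,z)=\bra w$ for every $w$ in this span. Hence $S(w,Jw,z)=1$ for all such unit vectors $w$. (The same family appears, for global maxima, in \cite{hubener,carando}.) For $w$ close to $x$ the triple $(w,Jw,z)$ is again a local maximum, and stationarity in the third slot gives:
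\begin{equation}
S(w,Jw,\cdot)=\ip ww\,\bra z\,.
\end{equation}
By homogeneity we may substitute $w=x+ty$ and $Jw=y+\overline t\,x$, for all small complex $t$. The coefficients of $\overline t$ give $S(x,x,\cdot)=\ip yx\bra z$. Exchanging the roles of $y$ and $z$ gives $S(x,x,\cdot)=\ip zx\bra y$. Since $y$ and $z$ are independent, $\ip yx=0$.

This shows that at any local maximum with independent vectors, the first two are orthogonal. But for small real $t\ne0$ the normalized triple $(x+ty,\,y+tx,\,z)$ is such a local maximum, and $\ip{x+ty}{y+tx}=2t\ne0$. This contradiction proves the claim.

Next we show that, in every dimension:
\begin{equation}
\label{qudit}
|\ip{\psi}{x_1\otimes\dots\otimes x_q}|^2\le\Lambda^2e^{-V/14}\,.
\end{equation}
By the norm of a multilinear form we mean its largest modulus on unit vectors. Let $S$ be symmetric and trilinear, with norm at most one. Two unit vectors $w$ and $z$ lie in a plane, so (\ref{main}) with $q=3$ gives:
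\begin{equation}
|S(w,w,z)|^2\le e^{-s_{wz}/6}\le1-\frac{s_{wz}}7\,,\qquad s_{wz}:=1-|\ip wz|^2\in[0,1]\,.
\end{equation}
For unit vectors $x,y,z$, write $x\pm y=2\sqrt{p_\pm}\,w_\pm$ with $w_\pm$ of unit length. The parallelogram law gives $p_++p_-=1$ and $p_+s_{w_+z}+p_-s_{w_-z}=(s_{xz}+s_{yz})/2$. Moreover:
\begin{equation}
S(x,y,z)=p_+S(w_+,w_+,z)-p_-S(w_-,w_-,z)\,.
\end{equation}
By convexity, $|S(x,y,z)|^2\le1-(s_{xz}+s_{yz})/14$. Averaging over the three choices of the distinguished vector we obtain:
\begin{equation}
\label{triple}
|S(x,y,z)|^2\le\exp\big[-(s_{xy}+s_{xz}+s_{yz})/21\big]\,.
\end{equation}

Inserting three unit vectors into a symmetric form leaves a symmetric form in the remaining slots. Applying (\ref{triple}) for each choice of the remaining arguments shows that the squared norm is multiplied by at most the right side of (\ref{triple}). We insert $\lfloor q/3\rfloor$ disjoint triples of the $x_i$ in succession. The mean of $s_{ij}$ over all pairs is $2V/(q-1)$. By averaging over permutations, the triples can therefore be chosen so that the sum of $s_{ij}$ over the pairs inside them is at least $6\lfloor q/3\rfloor V/(q-1)$. Since $\lfloor q/3\rfloor\ge(q-1)/4$ for $q\ge3$, this sum is at least $3V/2$, which gives (\ref{qudit}).

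\end{document}
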